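# Multipole Bases for Spin Algebras in Every Dimension and Signature

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend Bradshaw's multipole description of spin from $\mathfrak{so}(3)$ to every real $\mathfrak{so}(p,q)$ with $p+q\ge3$, correcting the three-dimensional statement on the way. Setting the multipoles of order $k+1$ to zero gives a finite-dimensional algebra. We prove that this creates no hidden relations of lower order, and that a canonical space of harmonic tensors maps isomorphically onto the algebra. Equivalently, Zhu's algebra and the $C_2$-algebra of affine $\mathfrak{so}_n$ have the same dimension at every non-negative integer level. This settles the orthogonal case of a conjecture of Feigin and Littelmann, and so completes its proof. The method also gives this equality for $G_2$.

## 1 Introduction

A spin system can be described by the identities that its rotation generators satisfy. To use such a description we must know which observables remain independent once the identities are imposed. This paper answers that question for multipole identities of every order, in every dimension and signature. We first recall the three-dimensional theory.

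### 1.1 Current Algebraic Description of Spin

Bradshaw [1] decomposes the real enveloping algebra of $\mathfrak{so}(3)$ into central multiples of multipoles, the symmetric traceless products of generators. He then quotients by the multipoles of order $k+1$. His main conclusion is that the Casimir element $S^2$ becomes the scalar $-k(k+2)/4$, and that the lower multipoles give a basis of an algebra of dimension $(k+1)^2$ describing spin $k/2$. This picture is developed in [2, 3].

That conclusion needs a correction. The trivial representation annihilates every multipole of positive order and has $S^2=0$. For $k\ge1$ the Casimir relation therefore does not follow from the multipole relation. The argument in the last appendix of [1] treats projectors built from $S^2$ as though they preserved the line spanned by $1$. The quotient in fact contains all the spins $0,\frac12,\dots,\frac k2$.

Higher dimensions bring a further difficulty. When multiples of a non-commutative relation are added, their leading terms may cancel and leave a new relation of lower order. Tensors that are independent for commuting generators may thus become dependent in the quotient. We must show that this never happens.

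### 1.2 Related Algebras in Conformal Field Theory

The same question arises for the affine vertex algebra of a simple Lie algebra at level $k$. The non-commutative quotient is Zhu's algebra, whose simple factors were found by Frenkel and Zhu [4]. Its commutative counterpart is the $C_2$-algebra. Hidden relations are absent exactly when the two dimensions agree.

Gaberdiel and Gannon [5] proved agreement for $\mathfrak{sl}_2$, and at level one for the simply laced algebras other than $E_8$. For $E_8$ at level one the dimensions are $1$ and $4125$, so agreement is not automatic. Feigin, Feigin and Littelmann [6] proved it for $\mathfrak{sl}_n$.

The closest work to ours is that of Feigin and Littelmann [7]. They conjectured agreement for all classical Lie algebras at all levels, and proved it for the symplectic algebras. For the orthogonal algebras their method controls only a quotient of the $C_2$-algebra.

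More recently, Song and Zeng [8] deduced agreement from a property called classical freeness. This is known for the symplectic algebras and for $\mathfrak{sl}_n$ at level one (see [9]). Through the low-rank isomorphisms, these works cover $\mathfrak{so}_n$ at all levels for $n\le6$. To our knowledge the conjecture has remained open for every $n\ge7$.

### 1.3 Initial Setup in Arbitrary Dimension

Let $n=p+q\ge3$. Let $U$ be the real universal enveloping algebra of $\mathfrak{so}(p,q)$, and $U_m$ the span of products of at most $m$ generators, with $U_m=0$ for $m<0$. Let $\mathrm{Sym}$ be the symmetric algebra and $\sigma:\mathrm{Sym}\to U$ the symmetrisation map.

Following [1], let $E$ be the adjoint action of the Casimir element $S^2=\frac12\sum S_{ab}S^{ab}$. We define the multipoles of order $j$ by:
$$M^{(j)}=\ker(E+c_j)\big|_{\mathrm{Sym}^j},\qquad c_j=\begin{cases}j(j+1)&n=3\\ 2j(j+n-3)&n\ge4.\end{cases}\tag{1.1}$$
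For $n=3$, the spaces $\sigma(M^{(j)})$ are the multipoles of [1].

Let $\mathcal J_k\subset U$ be the two-sided ideal generated by $\sigma(M^{(k+1)})$, and $\mathcal I_k\subset\mathrm{Sym}$ the ideal generated by $M^{(k+1)}$. The spin algebra and its commutative counterpart are:
$$A_k=U/\mathcal J_k,\qquad R_k=\mathrm{Sym}/\mathcal I_k.\tag{1.2}$$

The form $-\frac12\operatorname{tr}XY$ lets us regard $a\in\mathrm{Sym}$ both as a polynomial and as a constant-coefficient differential operator $\partial(a)$. We call the elements of the following graded space *harmonic*:
$$H_k=\{h\in\mathrm{Sym}\mid\partial(a)h=0\text{ for all }a\in M^{(k+1)}\}.\tag{1.3}$$

Our main result is that, **for all $p+q\ge3$ and all $k,m\ge0$**:
$$\boxed{\;U_m=\sigma\big(H_k^{\le m}\big)\oplus(\mathcal J_k\cap U_m),\qquad \mathcal J_k\cap U_m=U_{m-k-1}\,\sigma\big(M^{(k+1)}\big).\;}\tag{1.4}$$
Here $H_k^{\le m}$ is the part of degree at most $m$. In particular, $\sigma$ maps $H_k$ isomorphically onto $A_k$, and $\operatorname{gr}A_k=R_k$.

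These statements are real, but unlike [1] we use complex numbers to prove them. In section 2 we reduce the problem, for any simple Lie algebra, to two conditions at level one. In section 3 we verify these conditions and derive (1.4). In section 4 we describe the resulting algebras. The analytic steps are proved in the appendices.

## 2 Initial Form Formalism

In this section $\mathfrak g$ is a complex simple Lie algebra of dimension $N$, and $G$ is its simply connected group. Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots, and put:
$$Z=\overline{G\cdot e_\theta},\qquad d=2\rho(\theta^\vee).\tag{2.1}$$
We take $M^{(j)}$ to be the span of the powers $x^j$ with $x\in Z$, which is the irreducible module generated by $e_\theta^j$. We define complex algebras $A_k$ and $R_k$ as in (1.2). They are Zhu's algebra and the $C_2$-algebra at level $k$ [4, 7]. Throughout, $\lesssim$ means inequality up to a positive constant.

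The *level* of the irreducible module $V_\lambda$ is $\lambda(\theta^\vee)$. Let $\mathcal O_k\subset\mathbb C[G]$ be spanned by the matrix coefficients of the modules of level at most $k$. Since $\theta^\vee$ is dominant, $\mathcal O_j\mathcal O_k\subset\mathcal O_{j+k}$.

The *initial form* of a non-zero holomorphic function $F$ on $G$ is the lowest non-zero homogeneous term of $F(\exp X)$. We compare two graded spaces of polynomials on $\mathfrak g$:
$$\begin{aligned}Q_k&=\operatorname{span}\{\text{initial forms of elements of }\mathcal O_k\},\\ P_k&=\{f\mid\partial_x^{k+1}f=0\text{ for all }x\in Z\}.\end{aligned}\tag{2.2}$$

The space $Q_k$ is the associated graded of $\mathcal O_k$ for the order of vanishing at the identity. Hence $\dim Q_k=\dim\mathcal O_k$, and each non-zero homogeneous element of $Q_k$ is itself an initial form. Also $Q_jQ_k\subset Q_{j+k}$.

The space $P_k$ is the graded dual of $R_k$. It consists of the polynomials of degree at most $k$ along every line whose direction lies in $Z$.

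If $V_\lambda$ has level at most $k$, then $x^{k+1}$ annihilates it for all $x\in Z$. So $A_k$ maps onto the direct sum of these $\operatorname{End}V_\lambda$, by the density theorem. Since $R_k$ maps onto $\operatorname{gr}A_k$, we have the known inequalities:
$$\dim Q_k=\sum_{\lambda(\theta^\vee)\le k}(\dim V_\lambda)^2\le\dim A_k\le\dim R_k=\dim P_k.\tag{2.3}$$

We will prove $P_k\subset Q_k$ for every $k$ under two conditions.

**(C1)** $Q_1$ contains all linear forms, and a set of quadratic forms whose common zero set is $Z$.

**(C2)** There are tuples $w_1,\dots,w_d$ of elements of $Q_1$, each homogeneous of a single degree, whose degrees sum to $N$. Moreover, for $W=\prod_i\|w_i\|$, the function $W^{-2c}$ is locally integrable on $\mathfrak g\setminus\{0\}$ whenever $0<c<1$.

Assume both. Let $b_i$ be a homogeneous basis of $Q_1$, and put $B^2=\sum|b_i|^2$. Then $1+\|X\|\lesssim B$ and $W\lesssim B^d$. For $\delta>d$, polar coordinates give:
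$$\int_{\|X\|\ge1}B^{-2\delta}\lesssim\int_{\|X\|\ge1}W^{-2c}\|X\|^{-2(\delta-cd)}\lesssim\int_1^\infty s^{2N(1-c)-2(\delta-cd)-1}\,ds.$$
The last integral converges for $c$ close to $1$. Therefore:
$$\int_{\mathfrak g}B^{-2\delta}<\infty\qquad\text{for every }\delta>d.\tag{2.4}$$

In Appendix A we deduce from (2.4) the following *root property*, for homogeneous $f$ and integers $r,k\ge1$:
$$f^r\in Q_{rk-1}\implies f\in Q_{k-1}.\tag{2.5}$$
The proof applies the Ohsawa–Takegoshi extension theorem [10] to the contraction of $G$ onto $\mathfrak g$. Using a root of a section as a weight is an idea familiar from Siu's work on plurigenera [11]. The extension theorem is studied on degenerations of this kind in [12].

To use (2.5), form the ring $\mathcal R=\bigoplus_{j\ge0}Q_jt^j$. Its quotient $\mathcal R/t\mathcal R=\bigoplus_jQ_j/Q_{j-1}$, with $Q_{-1}=0$, is graded both by $j$ and by polynomial degree. Its nilradical is therefore spanned by bihomogeneous elements, and (2.5) says that these vanish. So $\mathcal R/t\mathcal R$ is reduced.

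Now let $0\ne f\in P_k$. By (C1) there is a least $l$ with $f\in Q_l$, and then $ft^l\notin t\mathcal R$. By reducedness, some prime $\mathfrak p$ minimal over $t\mathcal R$ does not contain $ft^l$, and $\mathcal R_{\mathfrak p}/t\mathcal R_{\mathfrak p}$ is a field $\mathbb K$.

As $t$ is not a zero divisor, the $t$-adic completion of $\mathcal R_{\mathfrak p}$ is a complete discrete valuation ring with uniformiser $t$. By Cohen's structure theorem it is $\mathbb K[[t]]$, as a $\mathbb C[t]$-algebra. Inverting $t$ gives a homomorphism $\mathbb C[\mathfrak g]\to\mathbb K((t))$. This is a point $X(t)\in\mathfrak g\otimes\mathbb K((t))$ with:
$$t^jh(X(t))\in\mathbb K[[t]]\quad\text{for all }h\in Q_j,\qquad t^lf(X(t))\in\mathbb K[[t]]^\times.\tag{2.6}$$

Applying (2.6) to the linear forms gives $X(t)=t^{-1}x+Y(t)$, where $x\in\mathfrak g\otimes\mathbb K$ and $Y(t)$ has no pole. Applying it to a quadratic form $h$ from (C1) gives $h(x)=0$. By the Nullstellensatz, $x$ is a $\mathbb K$-point of $Z$. Since $f\in P_k$, its Taylor expansion stops at order $k$:
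$$f(X(t))=\sum_{j=0}^k\frac{t^{-j}}{j!}\,(\partial_x^jf)(Y(t)).\tag{2.7}$$
The left side has a pole of order exactly $l$, so $l\le k$. Thus $P_k\subset Q_k$, and by (2.3):
$$\text{(C1) and (C2)}\implies P_k=Q_k\ \text{ and }\ \dim A_k=\dim R_k\quad\text{for all }k\ge0.\tag{2.8}$$

## 3 Decomposition of the Universal Enveloping Algebra

We now take $\mathfrak g$ to be the complex skew $n\times n$ matrices, with $n\ge5$ until section 3.3. Then $N=n(n-1)/2$ and $d=2n-6$, and the level of $\lambda$ is $\lambda_1+\lambda_2$. The cone $Z$ is [13]:
$$Z=\{X\mid\operatorname{rank}X\le2,\ X^2=0\}.\tag{3.1}$$
We write $\nu=\lfloor n/2\rfloor$ and $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

### 3.1 Initial Forms of Level One

The group $G=\mathrm{Spin}(n,\mathbb C)$ lies in the even Clifford algebra, with generators satisfying $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$. Write its elements as $\sum_I\psi_I\gamma_I$, summed over subsets of even size. Let $g$ denote the corresponding orthogonal matrix. The spinor and vector modules have level one, so every $\psi_I$ and $g_{ab}$ lies in $\mathcal O_1$.

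At $\exp X$ we have $g=e^X$ and $\sum\psi_I\gamma_I=\exp\big(\frac12\sum_{a<b}X_{ab}\gamma_a\gamma_b\big)$. For $|I|=2j$, the initial form of $\psi_I$ is thus $2^{-j}\operatorname{Pf}_I(X)$, where $\operatorname{Pf}_I$ is the principal Pfaffian.

For block-diagonal $X=\bigoplus_ix_i\epsilon$, the Clifford exponential is $\prod_i\big(\cos\frac{x_i}2+\gamma_{2i-1}\gamma_{2i}\sin\frac{x_i}2\big)$. Conjugates of such matrices are dense. Writing $\Psi$ for the skew matrix $(\psi_{ab})$, we therefore have for all small $X$:
$$\begin{aligned}\psi_\emptyset&=1+\tfrac1{16}\operatorname{tr}X^2-\tfrac1{384}\operatorname{tr}X^4+\tfrac1{512}(\operatorname{tr}X^2)^2+O(X^6),\\ \Psi&=\psi_\emptyset\tanh(X/2)=\tfrac12X-\tfrac1{24}X^3+\tfrac1{32}(\operatorname{tr}X^2)X+O(X^5).\end{aligned}\tag{3.2}$$
Comparing these with the expansion of $e^X$ gives Table 1, in which:
$$\Gamma=X^3-\tfrac14(\operatorname{tr}X^2)X,\qquad\Theta=\operatorname{tr}X^4-\tfrac14(\operatorname{tr}X^2)^2.\tag{3.3}$$

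| Element of $\mathcal O_1$ | Initial form |
|---|---|
| $\psi_I$, with $I$ of size $2j$ | $2^{-j}\operatorname{Pf}_I$ |
| entries of $g+g^T-2$ | entries of $X^2$ |
| entries of $g-g^T-4\Psi$ | entries of $\frac12\Gamma$ |
| $\operatorname{tr}g-n-8(\psi_\emptyset-1)$ | $\frac1{16}\Theta$ |

*Table 1: Initial forms of level one.*

The Pfaffians of degree one span the linear forms. Those of degree two, together with the entries of $X^2$, cut out (3.1). Hence (C1) holds.

### 3.2 The Integrability Condition

Let $\operatorname{Pf}^{(j)}$ be the tuple of all principal Pfaffians of degree $j$. Put $m_j=4$ for $j<\nu$ and $m_\nu=2n-4\nu+1$, so that:
$$\sum_{j\ge i}m_j=2n-4i+1,\qquad\sum_jm_j=2n-3,\qquad\sum_jjm_j=N.\tag{3.4}$$

The product $\prod_j\|\operatorname{Pf}^{(j)}\|^{m_j}$ has the degree required by (C2), but three factors too many. We replace its four linear factors and one quadratic factor by two copies of the cubic $\Gamma$:
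$$W=\|\Gamma\|^2\,\|\operatorname{Pf}^{(2)}\|^{m_2-1}\prod_{j=3}^\nu\|\operatorname{Pf}^{(j)}\|^{m_j}.\tag{3.5}$$
This has $2n-6=d$ factors and degree $N$. Appendix B proves that $W^{-2c}$ is locally integrable for $0<c<1$. Hence (C2) holds, and (2.8) applies.

### 3.3 Decomposition of $U$ into Harmonic Tensors and Relations

We return to the real algebras of section 1.3. On $V_\lambda$ the Casimir element acts by $-\sum_i\lambda_i(\lambda_i+n-2i)$.

Suppose $n\ne4$. The weight $j\theta$ occurs once in the complexification of $\mathrm{Sym}^j$, and gives the eigenvalue $-c_j$. Every other highest weight lies below it, and gives an eigenvalue of strictly smaller modulus. So (1.1) complexifies to the space $M^{(j)}$ of section 2.

For $n=4$ the complexified Lie algebra is $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The constituents of $\mathrm{Sym}^j$ have spins $(a,b)$ with $a+b\le j$, and eigenvalue $-2a(a+1)-2b(b+1)$. Thus (1.1) selects $(j,0)$ and $(0,j)$. Both algebras in (1.2) then complexify to the tensor squares of their $\mathfrak{sl}_2$ versions.

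Using (2.8) for $n\ge5$, and the $\mathfrak{sl}_2$ result of [5] for $n=3,4$, we obtain:
$$\dim A_k=\dim R_k<\infty\qquad\text{for all }p+q\ge3,\ k\ge0.\tag{3.6}$$
The ideal $\operatorname{gr}\mathcal J_k$ of leading terms contains $\mathcal I_k$, so (3.6) forces:
$$\operatorname{gr}\mathcal J_k=\mathcal I_k.\tag{3.7}$$

In definite signature the pairing $(\partial(a)b)(0)$ on $\mathrm{Sym}$ is positive definite, and $H_k$ is the orthogonal complement of $\mathcal I_k$. The complexifications of these two spaces do not depend on the signature. Hence in every signature:
$$\mathrm{Sym}=H_k\oplus\mathcal I_k.\tag{3.8}$$

Splitting off leading terms by (3.8) and inducting on $m$ gives:
$$U_m=\sigma(H_k^{\le m})+U_{m-k-1}\,\sigma(M^{(k+1)}).$$
The second summand lies in $\mathcal J_k$. A non-zero element of $\sigma(H_k)\cap\mathcal J_k$ would have its leading term in $H_k\cap\mathcal I_k=0$, by (3.7). So the sum is direct, and its second summand is all of $\mathcal J_k\cap U_m$. This proves (1.4). ∎

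## 4 Spin Algebras

The representations described by $A_k$ are given by the theorem of Frenkel and Zhu [4], which also follows from equality in (2.3):
$$A_k\otimes\mathbb C\cong\bigoplus_\lambda\operatorname{End}V_\lambda.\tag{4.1}$$
The sum runs over tensor and spinor highest weights with $\lambda_1+|\lambda_2|\le k$, or with $2\lambda_1\le k$ when $n=3$.

Equation (1.4) adds control of the order of each observable. Every element of $A_k$ has exactly one harmonic representative, and no other representative has lower order. Every identity of order $m$ that holds in all the representations (4.1) is a sum of multiples of vanishing multipoles, with no term of order above $m$.

In three dimensions, the linear forms and the quadratic invariant have degree at most one along null lines. Products of at most $k$ of them are therefore harmonic. Counting dimensions with (4.1) gives:
$$H_k=\bigoplus_{i+j\le k}(S^2)^iM^{(j)},\qquad\dim H_k=\sum_{l=0}^k(l+1)^2.\tag{4.2}$$
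Imposing $S^2=-k(k+2)/4$ as a separate relation leaves the single-spin algebra intended in [1], spanned by $M^{(0)},\dots,M^{(k)}$.

For $n\ge5$ and $k=1$, the space $H_1\otimes\mathbb C$ is spanned by the initial forms in Table 1. Indeed, in each degree these split into inequivalent irreducible $\mathrm O(n)$-modules. Their total dimension is $2^{n-1}+n^2+1$, which agrees with (4.1).

We can also find the largest order that survives in $A_k$:
$$\max\{\deg h\mid 0\neq h\in H_k\}=\begin{cases}2k&n=3\\ k\max(4,\lfloor n/2\rfloor)&n\ge4.\end{cases}\tag{4.3}$$
For $n=3,4$ this follows from (4.2). For $n\ge5$, put $\mu=\max(4,\nu)$. The degree $k\mu$ is attained in $Q_k=P_k$ by $\Theta^k$ or by the $k$th power of a maximal Pfaffian. Conversely, Baur and Draisma [13] proved that sums of $\mu$ elements of $Z$ are dense in $\mathfrak g$. For homogeneous $f\in P_k$ and $x_i\in Z$, the polynomial $f(\sum_{i=1}^\mu t_ix_i)$ has degree at most $k$ in each $t_i$. It vanishes if $\deg f>k\mu$, and then $f=0$.

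Finally, (3.6) combines with [6] and [7] to prove the conjecture of Feigin and Littelmann. Appendix C verifies (C1) and (C2) for $G_2$ as well. Thus, for every $k\ge0$:
$$\dim R_k=\dim A_k=\sum_{\lambda(\theta^\vee)\le k}(\dim V_\lambda)^2\qquad\text{for }\mathfrak g\text{ classical or of type }G_2.\tag{4.4}$$

## 5 Conclusion

We have shown that, in every dimension and signature, the vanishing of one order of multipoles defines a real algebra whose observables are exactly the symmetrised harmonic tensors. Non-commutativity introduces no further relations among them. The proof reduces all orders to two conditions at level one. We have not checked these conditions for $F_4$, $E_6$ or $E_7$. Nor have we found a closed formula for the graded character of $H_k$, which is the second question posed in [7].

## Appendix A: Proof of the Root Property

We derive (2.5) from (2.4). For a holomorphic form $\alpha$ of top degree, $|\alpha|^2$ denotes the associated positive measure. We use the following theorem [10].

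> Let $Y$ be a Stein manifold of dimension $N+1$ and $\phi$ a plurisubharmonic function on $Y$. Let $\tau$ be a bounded holomorphic function with $d\tau\ne0$ on $Y_0=\{\tau=0\}$. Let $\alpha$ be a holomorphic $N$-form on $Y_0$ with $\int_{Y_0}|\alpha|^2e^{-\phi}<\infty$. Then there is a holomorphic $(N+1)$-form $\beta$ on $Y$, equal to $\alpha\wedge d\tau$ along $Y_0$, with $\int_Y|\beta|^2e^{-\phi}<\infty$.

### A.1 Extension to the Group

Let $\mathfrak m\subset\mathbb C[G]$ be the ideal of the identity. The deformation to the normal cone, $\operatorname{Spec}\mathbb C[G][\tau,\mathfrak m/\tau]$, is a smooth affine variety. It is covered by $G\times\mathbb C^\times$ and a holomorphic chart $\{(X,\tau)\mid\tau X\text{ small}\}$, glued by $g=\exp(\tau X)$. Its open subset $Y=\{|\tau|<1\}$ is Stein, and $Y_0=\mathfrak g$.

Let $dg$ be the invariant holomorphic volume form on $G$. Then $\Omega=\tau^{-N}dg\wedge d\tau$ is holomorphic and nowhere zero on $Y$, and equals $dX\wedge d\tau$ along $Y_0$. If $F\in\mathbb C[G]$ has an initial form of degree $j$, then $\widehat F=\tau^{-j}F(g)$ is holomorphic on $Y$ and restricts to that initial form on $Y_0$.

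Let $f\ne0$ be homogeneous of degree $m$, with $f^r\in Q_{rk-1}$. Choose $F\in\mathcal O_{rk-1}$ with initial form $f^r$, and $F_i\in\mathcal O_1$ with initial forms $b_i$. Define the plurisubharmonic weight:
$$\phi=\tfrac1r\log|\widehat F|^2+\big(d+\tfrac1r\big)\log\sum_i|\widehat F_i|^2.\tag{A.1}$$
Almost everywhere on $Y_0$ we have $|f|^2e^{-\phi}=B^{-2(d+1/r)}$, which is integrable by (2.4). The theorem gives a holomorphic function $\chi$ on $Y$ with:
$$\chi|_{Y_0}=f,\qquad\int_Y|\chi|^2e^{-\phi}|\Omega|^2<\infty.\tag{A.2}$$

The circle acts by $(g,\tau)\mapsto(g,\zeta\tau)$, which in the chart reads $(X,\tau)\mapsto(\zeta^{-1}X,\zeta\tau)$. It preserves $\phi$ and $|\Omega|^2$. We may therefore replace $\chi$ by the average of $\zeta^m\chi(g,\zeta\tau)$ without losing (A.2).

After this replacement $\chi=\tau^{-m}\Phi(g)$, with $\Phi$ holomorphic on $G$. Since $\tau^{-m}\Phi(\exp\tau X)\to f(X)$ as $\tau\to0$, the initial form of $\Phi$ is $f$. It remains to show that $\Phi\in\mathcal O_{k-1}$.

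### A.2 Level of the Extension

Let $K$ be a maximal compact subgroup of $G$. Write $g=ue^\xi u'$, with $u,u'\in K$ and $\xi$ in the closed dominant chamber. In these coordinates Haar measure is a constant multiple of $\prod_{\alpha>0}\sinh^2\alpha(\xi)\,du\,d\xi\,du'$. With $\omega_i$ the fundamental weights, put:
$$\Lambda(g)=\exp\max_i\frac{\omega_i(\xi)}{\omega_i(\theta^\vee)}\ \ge1.\tag{A.3}$$

Let $\pi_\lambda$ be the representation on $V_\lambda$. The operator norm of $\pi_\lambda(g)$ is $e^{\lambda(\xi)}\le\Lambda(g)^{\lambda(\theta^\vee)}$. Hence $|F|\lesssim\Lambda^{rk-1}$ and $|F_i|\lesssim\Lambda$. Restricting (A.2) to $\frac12<|\tau|<1$ now gives:
$$\int_G|\Phi|^2\Lambda^{-2(k+d)}|dg|^2<\infty.\tag{A.4}$$

The Peter–Weyl component $\Phi_\lambda(g)=\operatorname{tr}(T_\lambda\pi_\lambda(g))$ is an integral of right $K$-translates of $\Phi$ against a character. As $\Lambda$ is $K$-invariant, $\Phi_\lambda$ also satisfies (A.4). Schur orthogonality gives, in Hilbert–Schmidt norms:
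$$\iint|\Phi_\lambda(ue^\xi u')|^2\,du\,du'=\frac{\|T_\lambda\|^2\|\pi_\lambda(e^\xi)\|^2}{(\dim V_\lambda)^2}\gtrsim\|T_\lambda\|^2e^{2\lambda(\xi)}.$$

Consider the tube $\xi=\xi_0+s\theta^\vee$, where $s\ge0$ and $\xi_0$ runs over a small compact disc in the open chamber, transverse to $\theta^\vee$. On this tube $\Lambda\lesssim e^s$, and the Haar density is $\gtrsim e^{2ds}$. Therefore:
$$\int_0^\infty\|T_\lambda\|^2e^{2s(\lambda(\theta^\vee)-k)}\,ds<\infty.\tag{A.5}$$
So $T_\lambda=0$ whenever $\lambda(\theta^\vee)\ge k$. Thus $\Phi$ agrees on $K$, and hence on $G$, with an element of $\mathcal O_{k-1}$. ∎

## Appendix B: Proof of Integrability

Fix $0<c<1$. We use the semicontinuity theorem of [14] in the following form.

> If holomorphic functions $h_s$ converge uniformly to $h_0$ near $0$, and $|h_0|^{-2c'}$ is integrable near $0$ for some $c'>c$, then $|h_s|^{-2c}$ is integrable near $0$ for small $s$.

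This gives a *monomial test*. Suppose that, for some positive weights on the coordinates, the lowest-weight part of $h$ is a non-zero multiple of a product of distinct coordinates. Then $|h|^{-2c}$ is integrable near $0$. Indeed, rescaling the coordinates according to their weights makes suitable multiples of $h$ converge to that monomial.

### B.1 Varying the Metric

For a complex symmetric matrix $\eta$, put:
$$\Gamma(X,\eta)=X\eta X\eta X-\tfrac14\operatorname{tr}(X\eta X\eta)X.\tag{B.1}$$
Define $W(X,\eta)$ by (3.5) with this $\Gamma$. For invertible $u$ we have:
$$\Gamma(uXu^T,\eta)=u\,\Gamma(X,u^T\eta u)\,u^T,\qquad\operatorname{Pf}^{(j)}(uXu^T)=(\wedge^{2j}u)\operatorname{Pf}^{(j)}(X).\tag{B.2}$$

It suffices to show that $W(X,\eta)^{-2c}$ is jointly integrable on the set where all entries of $X$ and $\eta$ have modulus at most one. Fubini's theorem then gives integrability in $X$ for some invertible $\eta=u^Tu$. Equation (B.2) and homogeneity carry this to $\eta=1$, on every bounded set.

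### B.2 Elimination

We use the familiar elimination coordinates that resolve the Pfaffian ideals. Permute indices so that $a=X_{12}$ is an entry of largest modulus. Then:
$$X=\begin{pmatrix}1&0\\L&1\end{pmatrix}\begin{pmatrix}a\epsilon&0\\0&X'\end{pmatrix}\begin{pmatrix}1&L^T\\0&1\end{pmatrix},\qquad X'_{ij}=\frac{\operatorname{Pf}_{12ij}(X)}{a}.\tag{B.3}$$
The entries of $L$ have modulus at most $1$, and those of $X'$ at most $3|a|$. The Jacobian of $(a,L,X')\mapsto X$ is $\pm a^{2(n-2)}$.

Iterating, almost every $X$ in our domain has the form:
$$X=uDu^T,\qquad D=\bigoplus_{i=1}^\nu a_i\epsilon,\qquad a_i=z_1\cdots z_i,\qquad|z_i|\le3.\tag{B.4}$$
When $n$ is odd, $D$ has an additional zero row and column. The matrix $u$ is a permutation matrix times a block unitriangular matrix with entries of modulus at most one. Thus $u$ and $u^{-1}$ are uniformly bounded.

For each of the finitely many permutations, the Jacobian of this parametrisation is, up to sign:
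$$\Delta=\frac{1}{z_1\cdots z_\nu}\prod_{i=1}^\nu a_i^{2n-4i+1}.\tag{B.5}$$
This is a monomial in the $z_i$ with non-negative exponents, so it is bounded.

Next take $u^T\eta u$ as the new variable, and call it $\eta$ again. This preserves volume, since $\det u=\pm1$, and keeps $\eta$ bounded. Put $D'=D/z_1$ and $\Gamma_{ij}=\Gamma(D',\eta)_{ij}$, which is a polynomial in $z$ and $\eta$. By (B.2), the factors of $W$ satisfy:
$$\|\Gamma\|^2\gtrsim|z_1^6\,\Gamma_{12}\Gamma_{24}|,\qquad\|\operatorname{Pf}^{(j)}\|\gtrsim|a_1\cdots a_j|.$$

By (3.4), $\prod_j(a_1\cdots a_j)^{m_j}=z_1\cdots z_\nu\,\Delta$. The five factors removed in (3.5) account for $a_1^5a_2=z_1^6z_2$ in this product. Hence:
$$W\gtrsim|\Delta\,h|,\qquad h=z_1\Big(\prod_{i=3}^\nu z_i\Big)\Gamma_{12}\Gamma_{24}.\tag{B.6}$$
The transformed integrand $W^{-2c}|\Delta|^2$ is therefore $\lesssim|h|^{-2c}$. It remains to integrate $|h|^{-2c}$ over bounded sets of $(z,\eta)$.

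### B.3 The Local Calculation

First set all variables to zero except $z_2,\eta_{11},\eta_{12},\eta_{22},\eta_{13}$. Only the upper $4\times4$ block of $D'\eta$ survives:
$$D'\eta=\begin{pmatrix}\eta_{12}&\eta_{22}&0&0\\-\eta_{11}&-\eta_{12}&-\eta_{13}&0\\0&0&0&0\\-z_2\eta_{13}&0&0&0\end{pmatrix}.$$
Since $\Gamma=(D'\eta)^2D'-\frac14\operatorname{tr}\big((D'\eta)^2\big)D'$, we find:
$$\Gamma_{12}=\tfrac12(\eta_{12}^2-\eta_{11}\eta_{22}),\qquad\Gamma_{24}=z_2\,\eta_{12}\eta_{13}.\tag{B.7}$$

Now restore the other variables. Give $z_2,\eta_{11},\eta_{22},\eta_{13}$ weight $1$, give $\eta_{12}$ weight $2$, and give every other variable weight $5$. Every term omitted from (B.7) has weight at least $5$. So the lowest-weight part of $h$ is:
$$-\tfrac12\,z_1\cdots z_\nu\,\eta_{11}\eta_{22}\eta_{12}\eta_{13}.\tag{B.8}$$
By the monomial test, $|h|^{-2c}$ is integrable near the origin.

Finally, $h$ is homogeneous for a second system of positive weights. Put $\iota(i)=\lfloor(i-1)/2\rfloor$. Give each $z_i$ weight $2$, and $\eta_{ij}$ weight $2n-\iota(i)-\iota(j)$. Each non-zero $D'_{ij}$ then has weight $\iota(i)+\iota(j)$, so $\Gamma_{ij}$ is homogeneous of weight $4n+\iota(i)+\iota(j)$. Rescaling by these weights moves any bounded set into any neighbourhood of the origin. Hence $|h|^{-2c}$ is integrable on bounded sets. ∎

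## Appendix C: Proof of the Conditions for $G_2$

Here $N=14$ and $d=6$. Realise $G_2$ on $V=\mathbb C^7$ as the connected stabiliser of the generic three-form:
$$e^{147}+e^{246}+e^{345}+e^{156}+e^{237}.\tag{C.1}$$
The invariant quadratic form pairs $e_i$ with $e_{8-i}$. The Lie algebra $\mathfrak g_2\subset\mathfrak{so}(V)=\wedge^2V$ is the kernel of contraction with (C.1). These seven linear equations determine the bivector components $X_{47},X_{37},X_{27},X_{17},X_{16},X_{15},X_{14}$ in terms of the other fourteen.

The vector and spinor modules of $\mathfrak{so}_7$ restrict to $V$ and $V\oplus\mathbb C$, and $V$ has level one. So the restrictions of the forms in Table 1 lie in $Q_1$ for $\mathfrak g_2$.

The non-zero nilpotent orbits of $\mathfrak g_2$ have Jordan types $(2^2,1^3)$, $(3,2^2)$, $(3^2,1)$ and $(7)$ on $V$, the first being the orbit of $e_\theta$. Thus the conditions in (3.1) again define $Z$, and (C1) holds.

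For (C2) we take the following product, which has six factors and degree fourteen:
$$W=\|\operatorname{Pf}^{(2)}\|^4\,\|\operatorname{Pf}^{(3)}\|^2.\tag{C.2}$$
The points near which $W^{-2c}$ is not integrable form a closed $G_2$-stable cone. If this cone contained a non-zero point, it would contain the highest weight orbit. It is therefore enough to work near $x_0=e_1\wedge e_2$, which lies in that orbit.

Let $X'$ be as in (B.3). At $x_0$ we have $X'=0$ and $dX'_{ij}=dX_{ij}$. So the eight entries $X'_{ij}$ with $3\le i<j\le7$, other than $X'_{37}$ and $X'_{47}$, extend to local coordinates on $\mathfrak g_2$ centred at $x_0$. Since $\operatorname{Pf}_{\{1,2\}\cup I}(X)=X_{12}\operatorname{Pf}_I(X')$, we have $W\gtrsim|h|$ near $x_0$, where:
$$\begin{aligned}h={}&X'_{34}X'_{46}X'_{56}X'_{57}\,\big(X'_{34}X'_{56}-X'_{35}X'_{46}+X'_{36}X'_{45}\big)\\&\times\big(X'_{35}X'_{67}-X'_{36}X'_{57}+X'_{37}X'_{56}\big).\end{aligned}\tag{C.3}$$

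Give $X'_{35},X'_{36},X'_{45},X'_{67}$ weight $2$, and all other local coordinates weight $3$. The function $X'_{37}$ vanishes at $x_0$, so all its terms have weight at least $2$. The lowest-weight parts of the two brackets are thus $X'_{36}X'_{45}$ and $X'_{35}X'_{67}$. The lowest-weight part of $h$ is a product of eight distinct coordinates, and the monomial test gives (C2). ∎
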